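\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Four-quark operators in pions without the factorization hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The five isotensor matrix elements of scalar four-quark operators in the
pion are shown to obey eight linear inequalities at any quark mass. The
inequalities follow from positivity of the Euclidean measure and of the
products of quark propagators, and they exhaust what this positivity implies.
They hold for bare operators and for operators renormalized by the gradient
flow. In the chiral limit all pion expectation values of four light quark
fields are expressed through four non-negative constants, and factorization
corresponds to one ray in their allowed region. The sign of the scalar
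condensate and sharp bounds on the other condensates are thereby obtained
without factorization. Published lattice results for the $\pi^-\to\pi^+$
transition fix the four constants. At the scale 3~GeV they make the ratio of
the pseudoscalar and scalar condensates in a charged pion about four times its
factorized value.
\end{abstract}

\maketitle

\section{Introduction}

Pion expectation values of four-quark operators give the leading temperature
dependence of the four-quark condensates in QCD sum rules \cite{HKL}. They
also give the contribution of the pion cloud to the condensates of the nucleon
\cite{DN}.

Drukarev, Ryskin, Sadovnikova and Faessler \cite{DRSF} reduced these
quantities to vacuum averages by the soft-pion technique. They evaluated the
latter with the factorization hypothesis \cite{SVZ} and found, in particular,
\begin{equation}
\langle\pi|(\bar uu)^2|\pi\rangle\approx-\frac{2\Sigma^2}{f_\pi^2},
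\qquad \Sigma=-\langle0|\bar uu|0\rangle ,
\label{old}
\end{equation}
for all three pions. The accuracy of factorization is not controlled. Its
difficulties with chiral symmetry and with chiral loops are discussed in
\cite{Birse,GPR}.

More has been learned since. Chiral symmetry relates the vacuum averages of
products of vector and axial currents to kaon decay amplitudes; see \cite{PR}
and references therein. It also relates kaon amplitudes to the
$\pi^-\to\pi^+$ matrix elements of neutrinoless double beta decay \cite{CDGM}.
There are five such matrix elements, four of which survive in the chiral
limit, and they have been computed on the lattice \cite{Nich,Det22,Boyle}.
Symmetry fixes neither their signs nor their ratios.

Signs can come from positivity of the Euclidean measure \cite{WW}. The closest
earlier results of this kind concern separate quark-line contractions of weak
matrix elements \cite{NL,Patel}. For example, a contraction with two mesons on
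the same side of the operator is bounded below by its vacuum saturation value.
As noted in \cite{Patel}, this bound does not extend to the full operator,
whose contractions have opposite signs. Positivity bounds for heavy-light
operators were given in \cite{PU}.

In this paper we treat the full operators and find all the bounds which the
positivity argument can give. We write the five $\pi^-\to\pi^+$ matrix elements
through the weights of a quark pair in the colour sextet and antitriplet
states. These are $a_6,a_3$ for equal chiralities and $b_6,b_3$ for opposite
chiralities. The fifth quantity is an interference term $z$. At any quark mass
\begin{equation}
a_3\ge0,\qquad b_3\ge0,\qquad |z|\le a_6,\qquad |z|\le b_6,\qquad
|z|+b_3\le a_3+b_6 .
\label{cone}
\end{equation}
In the chiral limit the allowed region shrinks to
\begin{equation}
z=0,\qquad a_6\ge0,\qquad a_3\ge0,\qquad 0\le b_3\le b_6 .
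\label{cone0}
\end{equation}
To our knowledge these regions have not been determined before.

In the chiral limit the same constants give every light quark expectation
value considered in \cite{DRSF}. With $a=a_6+a_3$ and $b=b_6+b_3$,
Eq.~(\ref{old}) is replaced by
\begin{equation}
\langle\pi^\pm|(\bar uu)^2|\pi^\pm\rangle=-\frac{a+b}2,\qquad
\langle\pi^0|(\bar uu)^2|\pi^0\rangle=-a .
\label{new}
\end{equation}
Thus the sign in Eq.~(\ref{old}) does not depend on factorization. The near
equality of the charged and neutral values does.

\section{General equations}

We consider Euclidean lattice QCD with $m_u=m_d=m>0$, without electromagnetism
and with zero vacuum angle. The average over gauge fields, which includes the
quark determinants, is denoted by $\langle\ldots\rangle_g$. We use the two
standard premises of QCD inequalities \cite{WW,NL}. The measure in
$\langle\ldots\rangle_g$ is non-negative, and the quark propagator in each
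gauge field satisfies
\begin{equation}
G(y,x)=\gamma_5\,G(x,y)^\dagger\gamma_5 .
\label{herm}
\end{equation}
Here $G(x,y)$ is a $12\times12$ matrix in the Dirac and colour indices. In
Secs.~\ref{light} and \ref{heavy} we also need exact chiral symmetry,
\begin{equation}
G=(D+m)^{-1},\qquad D^\dagger=-D,\qquad \{D,\gamma_5\}=0 .
\label{chir}
\end{equation}
The propagator of overlap quarks \cite{overlap}, with its contact term
removed, has this form.

The four-quark operators may be built from the bare fields. They may also be
built from the fields $Kq$ and $\bar qK^\dagger$ produced by the gradient flow.
We use the following facts from \cite{Luscher}. The kernel $K$ is the unit
matrix in the Dirac and flavour indices. At positive flow time a product of
four flowed quark fields needs only the multiplicative renormalization
$Z_\chi^2$, which is the same for all such products. Our relations are
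homogeneous and the inequalities are not strict. They therefore hold also for
the continuum limit of the renormalized flowed operators. For bare operators
one puts $K=1$ below. The $\overline{\rm MS}$ scheme is discussed in
Sec.~\ref{num}.

The pion states are normalized by
$\langle\pi(k)|\pi(p)\rangle=2p_0(2\pi)^3\delta({\bf k}-{\bf p})$, and the
vacuum value of an operator is subtracted from its expectation value. The
Cartesian states satisfy
$\langle0|\bar qi\gamma_5\tau^\alpha q|\pi^\beta\rangle=G_\pi\delta^{\alpha\beta}$
with real $G_\pi$, where $q=(u,d)$. We put
$|\pi^\pm\rangle=(|\pi^1\rangle\pm i|\pi^2\rangle)/\sqrt2$ and
$|\pi^0\rangle=|\pi^3\rangle$.

In the chiral limit, taken after the infinite volume limit, the soft-pion
theorem used in \cite{HKL,DRSF} reads
\begin{equation}
\langle\pi^\alpha|O|\pi^\alpha\rangle=\frac1{f_\pi^2}\,
\frac{d^2}{d\theta^2}\langle0|O_\theta|0\rangle\Big|_{\theta=0} .
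\label{soft}
\end{equation}
The operator $O_\theta$ is obtained from $O$ by the substitution
$q\to e^{i\theta\gamma_5\tau^\alpha/2}q$,
$\bar q\to\bar q\,e^{i\theta\gamma_5\tau^\alpha/2}$. The physical value of
$f_\pi$ in this normalization is about 92~MeV. Equation (\ref{soft}) is not
used in the derivation of Eq.~(\ref{cone}).

\section{The four-quark operators}

Let $X,Y$ be Dirac-colour matrices and $t_1,t_2$ isospin matrices. For
$W=X\otimes Y$ we write
\begin{equation}
O[W;t_1,t_2]=(\bar qXt_1q)(\bar qYt_2q),\qquad
O^{++}[W]=(\bar uXd)(\bar uYd),
\end{equation}
and we extend the notation linearly in $W$. Similarly,
$O^{uu}[W]=(\bar uXu)(\bar uYu)$ and $O^{ud}[W]=(\bar uXu)(\bar dYd)$.

The matrix $W$ acts on the states of two quarks. Let $F_D$ and $F_c$
interchange their Dirac and colour indices, and put
\begin{equation}
F=F_DF_c,\qquad \chi=\gamma_5\otimes\gamma_5,\qquad
\Pi_\pm=\frac{1\pm\chi}2,\qquad P_6=\frac{1+F_c}2,\qquad P_3=\frac{1-F_c}2 .
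\end{equation}
We use a chiral basis $e_1,\ldots,e_4$, where $e_1,e_2$ are left-handed and
$e_3,e_4$ are right-handed. The off-diagonal blocks of the Euclidean matrices
$\gamma_\mu$ are $n_\mu$ and $n_\mu^\dagger$, with $n_\mu=(i\sigma_k,1)$. They
obey
$(n_\mu)_{ij}(n_\mu)_{kl}=2\epsilon_{ik}\epsilon_{jl}$ and
$(n_\mu)_{ij}(n_\mu^\dagger)_{lk}=2\delta_{ik}\delta_{jl}$.
Hence the five parity-even Lorentz scalars are
\begin{align}
W_S&=1\otimes1=\Pi_++\Pi_-, &
W_P&=\gamma_5\otimes\gamma_5=\Pi_+-\Pi_-,\nonumber\\
W_V&=\gamma_\mu\otimes\gamma^\mu=4E+2F_D\Pi_-, &
W_A&=\gamma_\mu\gamma_5\otimes\gamma^\mu\gamma_5=4E-2F_D\Pi_-,\label{W}\\
W_T&=\sum_{\mu<\nu}\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}=(4F_D-2)\Pi_+ .\nonumber
\end{align}
Here $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$, and $E$ interchanges the
left and right spin singlets:
\begin{equation}
E=|0_L\rangle\langle0_R|+|0_R\rangle\langle0_L|,\qquad
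|0_L\rangle=\frac{e_1\otimes e_2-e_2\otimes e_1}{\sqrt2},\qquad
|0_R\rangle=\frac{e_3\otimes e_4-e_4\otimes e_3}{\sqrt2}.
\end{equation}
The contracted matrices (\ref{W}) are the same in Minkowski and Euclidean
notation. Each of them can be multiplied by the colour matrix
$\sum_\rho\lambda^\rho\otimes\lambda^\rho=\frac43P_6-\frac83P_3$. This gives ten
structures, all of which commute with $\chi$ and $F$.

For pions at rest we define
\begin{equation}
L(W)=-\langle\pi^+|O^{++}[\chi W]|\pi^-\rangle .
\label{L}
\end{equation}
The two $d$ fields anticommute, so $L(WF)=-L(W)$. Thus $F_D$ can be replaced by
$-F_c$, and the ten structures reduce to five constants,
\begin{equation}
a_{6,3}=L(\Pi_+P_{6,3}),\qquad b_{6,3}=L(\Pi_-P_{6,3}),\qquad z=L(E).
\label{def}
\end{equation}
From Eq.~(\ref{W}) we find
\begin{equation}
L(W_{S,P})=a\pm b,\qquad L(W_{V,A})=4z\mp2(b_6-b_3),\qquad
L(W_T)=2a_3-6a_6 .
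\label{LW}
\end{equation}
For the operators with Gell-Mann matrices one substitutes
\begin{equation}
(a_6,b_6,z)\to\tfrac43\,(a_6,b_6,z),\qquad (a_3,b_3)\to-\tfrac83\,(a_3,b_3).
\label{col}
\end{equation}

The operators of \cite{Nich,Boyle} are
$(\bar u_L\gamma_\mu d_L)(\bar u_R\gamma^\mu d_R)$,
$(\bar u_Rd_L)^2+(L\leftrightarrow R)$ and
$(\bar u_L\gamma_\mu d_L)^2+(L\leftrightarrow R)$. We denote their
$\pi^-\to\pi^+$ matrix elements by ${\cal O}_1,{\cal O}_2,{\cal O}_3$, and a
prime marks the crossed contraction of colours. The corresponding matrices $W$
are $F_D\Pi_-$, $\Pi_+$ and $4E$, multiplied by $F_c$ for the primed operators.
Therefore
\begin{equation}
{\cal O}_1=b_3-b_6,\quad {\cal O}_1'=-b,\quad {\cal O}_2=-a,\quad
{\cal O}_2'=a_3-a_6,\quad {\cal O}_3=-4z .
\label{dict}
\end{equation}

The same constants give the difference between the charged and neutral pions.
By isospin invariance, the symmetric traceless part of $O[W;\tau^j,\tau^k]$ has
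the matrix elements
$\kappa(\delta^{\alpha j}\delta^{\beta k}+\delta^{\alpha k}\delta^{\beta j}
-\frac23\delta^{\alpha\beta}\delta^{jk})$ between the Cartesian states.
Comparison with Eq.~(\ref{L}) gives $\kappa=-L(\chi W)$. The isotensor parts of
$O^{uu}$ and $O^{ud}$ are those of $\pm\frac14O[W;\tau^3,\tau^3]$. The isovector
parts do not contribute, by charge conjugation. Hence, at any quark mass,
\begin{equation}
\langle\pi^\pm|O^{uu}[W]|\pi^\pm\rangle-\langle\pi^0|O^{uu}[W]|\pi^0\rangle
=\tfrac12L(\chi W),
\label{diff}
\end{equation}
and the difference for $O^{ud}$ has the opposite sign.

\section{Inequalities for the isotensor operators}
\label{ineq}

Let $J(y_0)=\sum_{\bf y}\bar d\,i\gamma_5u(y)$, and place the four-quark
operator at the origin. At large times $T_1,T_2$ the pion dominates the
three-point function:
\begin{equation}
C[W]=\langle J(T_2)\,O^{++}[W]\,J(-T_1)\rangle\ \simeq\
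\frac{G_\pi^2}{8m_\pi^2}\,e^{-m_\pi(T_1+T_2)}\,
\langle\pi^+|O^{++}[W]|\pi^-\rangle .
\label{C}
\end{equation}
We need only the fact that the prefactor is positive and independent of $W$.

Flavour conservation forces each quark line to run from the origin to a source
and back. By Eq.~(\ref{herm}) such a line gives
\begin{equation}
\sum_{\bf y}(KG)(0,y)\,\gamma_5\,(GK^\dagger)(y,0)=H\gamma_5,\qquad
H=\sum_{\bf y}(KG)(0,y)\,[(KG)(0,y)]^\dagger\ \ge\ 0 .
\end{equation}
Positive matrices of this type were used for many-pion systems in
\cite{Det14}. Let $H_1,H_2$ be the matrices of the two sources. For
$W=X\otimes Y$ Wick's theorem gives
\begin{align}
C[W]&=-\big\langle \tr(XH_1\gamma_5)\tr(YH_2\gamma_5)
-\tr(XH_1\gamma_5YH_2\gamma_5)+(1\leftrightarrow2)\big\rangle_g\nonumber\\
&=-\big\langle\Tr\big[\chi W\,(1-F)(H_1\otimes H_2)(1-F)\big]\big\rangle_g ,
\label{wick}
\end{align}
where $\Tr$ is the trace over two-quark states.

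Now write $H_1=\sum\psi\psi^\dagger$ and $H_2=\sum\phi\phi^\dagger$. Equations
(\ref{L}), (\ref{C}) and (\ref{wick}) show that $L$ is a limit of combinations,
with non-negative coefficients, of the functionals
\begin{equation}
L_\omega(W)=\tfrac12\,\omega^\dagger W\omega,\qquad
\omega=\psi\otimes\phi-\phi\otimes\psi .
\label{slater}
\end{equation}
The direct and exchange contractions have combined into a mixture of
two-particle Slater determinants, an object familiar from the theory of
fermionic entanglement \cite{ent}. The region (\ref{cone}) is a closed convex
cone. It is thus sufficient to prove Eq.~(\ref{cone}) for a single $L_\omega$.

Let $\psi_s,\phi_s$ be the colour vectors with Dirac index $s$, so that
$\omega_{st}=\psi_s\otimes\phi_t-\phi_s\otimes\psi_t$. Since
$F_c\,\omega_{st}=-\omega_{ts}$, the sextet and antitriplet parts of
$\omega_{st}$ are
\begin{equation}
\xi_{st}=\tfrac12(\omega_{st}-\omega_{ts}),\qquad
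\eta_{st}=\tfrac12(\omega_{st}+\omega_{ts}).
\end{equation}
In the rest of this Section $s,s'=1,2$ and $t,t'=3,4$, while $(\cdot,\cdot)$ is
the Hermitian scalar product. The constants (\ref{def}) become
\begin{align}
a_6&=|\xi_{12}|^2+|\xi_{34}|^2,\qquad z=2\,{\rm Re}\,(\xi_{12},\xi_{34}),\qquad
b_6=\sum_{s,t}|\xi_{st}|^2,\qquad b_3=\sum_{s,t}|\eta_{st}|^2,\nonumber\\
a_3&=|\eta_{12}|^2+|\eta_{34}|^2
+\tfrac12\big(|\eta_{11}|^2+|\eta_{22}|^2+|\eta_{33}|^2+|\eta_{44}|^2\big).
\label{comp}
\end{align}
The first three inequalities of Eq.~(\ref{cone}) follow at once. The last two
use the fact that $\omega$ is a determinant and not an arbitrary antisymmetric
state.

To prove $|z|\le b_6$, contract every colour index with a complex vector $x$.
The numbers $\xi_{ij}(x)=\psi_i(x)\phi_j(x)-\phi_i(x)\psi_j(x)$ are the minors
of a $2\times4$ matrix. They obey the Pl\"ucker identity
$\xi_{12}\xi_{34}=\xi_{13}\xi_{24}-\xi_{14}\xi_{23}$, and hence
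\begin{equation}
2\,|\xi_{12}(x)|\,|\xi_{34}(x)|\le\sum_{s,t}|\xi_{st}(x)|^2 .
\label{plu}
\end{equation}
For symmetric tensors $\xi,\xi'$ the average of $\xi(x)^*\xi'(x)$ with the
normalized weight $e^{-x^\dagger x}$ is $2(\xi,\xi')$. Averaging
Eq.~(\ref{plu}) gives $|z|\le b_6$.

For the last inequality we define complex numbers $w_{st}$ and complex
three-vectors ${\bf v}_{st}$ by
\begin{equation}
\begin{pmatrix}\psi_s^\dagger\psi_t&\psi_s^\dagger\phi_t\\
\phi_s^\dagger\psi_t&\phi_s^\dagger\phi_t\end{pmatrix}
=\frac{w_{st}+{\bf v}_{st}\cdot\boldsymbol\sigma}{\sqrt2}.
\end{equation}
Multiplying out the four terms of each scalar product, we obtain
\begin{equation}
(\omega_{ss'},\omega_{tt'})=w_{st}w_{s't'}-{\bf v}_{st}\cdot{\bf v}_{s't'}
\equiv g_{st,s't'},\qquad
(\omega_{st},\omega_{ts})=|w_{st}|^2-|{\bf v}_{st}|^2 .
\end{equation}
The dot product contains no complex conjugation. Since
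$(\omega_{st},\omega_{ts})=|\eta_{st}|^2-|\xi_{st}|^2$, it follows that
\begin{gather}
b_3-b_6=\sum_{s,t}\big(|w_{st}|^2-|{\bf v}_{st}|^2\big),\label{b36}\\
2(\xi_{12},\xi_{34})=g_{13,24}-g_{14,23},\qquad
2(\eta_{12},\eta_{34})=g_{13,24}+g_{14,23},\nonumber\\
(\eta_{11},\eta_{33})=g_{13,13},\qquad(\eta_{22},\eta_{44})=g_{24,24}.
\label{gs}
\end{gather}
The constants (\ref{comp}) are invariant under independent SU(2) rotations of
the indices $s$ and $t$. By the singular value decomposition these rotations
can make the $2\times2$ matrix $w_{st}$ diagonal. We may therefore assume
$w_{14}=w_{23}=0$. Equation (\ref{gs}) then gives
\begin{align}
|z|&\le2|(\eta_{12},\eta_{34})|+2|{\bf v}_{14}\cdot{\bf v}_{23}|
\le2|(\eta_{12},\eta_{34})|+|{\bf v}_{14}|^2+|{\bf v}_{23}|^2,\nonumber\\
|w_{13}|^2-|{\bf v}_{13}|^2&\le|w_{13}^2-{\bf v}_{13}\cdot{\bf v}_{13}|
=|(\eta_{11},\eta_{33})|,\\
|w_{24}|^2-|{\bf v}_{24}|^2&\le|w_{24}^2-{\bf v}_{24}\cdot{\bf v}_{24}|
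=|(\eta_{22},\eta_{44})| .\nonumber
\end{align}
Adding the three lines and using Eq.~(\ref{b36}), we find
\begin{equation}
|z|+b_3-b_6\le2|(\eta_{12},\eta_{34})|+|(\eta_{11},\eta_{33})|
+|(\eta_{22},\eta_{44})|\le a_3 .
\end{equation}
The last step uses $2|(\eta,\eta')|\le|\eta|^2+|\eta'|^2$. This completes the
proof of Eq.~(\ref{cone}). The number of colours played no role. In the
notation of Eq.~(\ref{dict}) the result is
\begin{equation}
{\cal O}_2\le{\cal O}_2',\qquad{\cal O}_1'\le{\cal O}_1,\qquad
\tfrac12|{\cal O}_3|\le\min\big\{-{\cal O}_2-{\cal O}_2',\
-{\cal O}_1-{\cal O}_1',\ {\cal O}_2'-{\cal O}_2-2{\cal O}_1\big\}.
\label{coneO}
\end{equation}

It remains to show that the list is complete. Let $r,r'$ be orthonormal colour
vectors. Equation (\ref{comp}) gives, up to positive factors,
\begin{equation}
\begin{array}{c|c|c}
\psi&\phi&(a_6,a_3,b_6,b_3,z)\\ \hline
re_1&re_2&(1,0,0,0,0)\\
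re_1&r'e_1&(0,1,0,0,0)\\
re_1&re_3&(0,0,1,0,0)\\
re_1&r'e_3&(0,0,1,1,0)\\
r(e_1+e_3)&r'(e_1+e_3)&(0,1,0,1,0)\\
r(e_1+e_3)&r(e_2\pm e_4)&(1,0,1,0,\pm1)
\end{array}
\label{rays}
\end{equation}
Take any point of the region (\ref{cone}) and subtract $|z|$ times the last
row, with the sign of $z$. The remainder has $z=0$, non-negative entries and
$b_3\le a_3+b_6$. We can then remove $b_3$ with the fourth and fifth rows,
keeping $a_3$ and $b_6$ non-negative. The first three rows remove the rest.

Thus every point of the region is produced by some ensemble of positive
matrices $H_1=\psi\psi^\dagger$, $H_2=\phi\phi^\dagger$. No further restriction,
linear or not, follows from positivity of the measure and of $H_1,H_2$.

\section{Light quark operators in the chiral limit}
\label{light}

The diagonal expectation values contain closed quark loops, to which the
preceding argument does not apply. In the chiral limit Eq.~(\ref{soft})
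removes this difficulty. Only the parity-even Lorentz scalar part of an
operator contributes to it, so the ten structures $W$ are sufficient.

Equation (\ref{chir}) gives $G=(m-D)(m^2-D^2)^{-1}$. Hence the propagator at
coincident points is
\begin{equation}
(KGK^\dagger)(0,0)=M+N,\qquad
M=\Big(K\,\frac m{m^2-D^2}\,K^\dagger\Big)(0,0)\ \ge\ 0 ,
\label{MN}
\end{equation}
where $M$ commutes with $\gamma_5$ and $N$ anticommutes with it. Also
$\langle\tr M\rangle_g=\Sigma$. This splitting underlies the Banks--Casher
relation \cite{BC}. It has been used to isolate the chiral symmetry breaking
part of four-quark condensates; see \cite{KGL} and references therein.

Write $\tau=\tau^\alpha$. The chiral rotation turns $M+N$ into
$G_\theta=N+M(\cos\theta+i\gamma_5\tau\sin\theta)$. If $F_f$ interchanges the
flavour indices, Wick's theorem gives
\begin{equation}
\langle0|O_\theta[W;t_1,t_2]|0\rangle=\big\langle\Tr\big[W(t_1\otimes t_2)
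(1-FF_f)\,G_\theta\otimes G_\theta\big]\big\rangle_g ,
\end{equation}
where the trace now includes flavour. The term $N\otimes N$ does not depend on
$\theta$. The terms linear in $N$ anticommute with $\chi$, while $W$ and $F$
commute with it, so their trace vanishes. Equation (\ref{soft}) becomes
\begin{equation}
\langle\pi^\alpha|O|\pi^\alpha\rangle=-\frac2{f_\pi^2}
\big\langle\Tr\big[W(t_1\otimes t_2)(1-FF_f)(M\otimes M)
(1+\chi\,\tau\otimes\tau)\big]\big\rangle_g ,
\label{MM}
\end{equation}
with the limit $m\to0$ understood.

We evaluate the flavour traces in terms of
\begin{equation}
L_0(W)=\frac4{f_\pi^2}\big\langle\Tr[W(1-F)\,M\otimes M]\big\rangle_g .
\label{L0}
\end{equation}
For $\chi=1$ we use $F_f(1+\tau\otimes\tau)=1+\tau\otimes\tau$, so the direct and
exchange terms have the same flavour factor. For $\chi=-1$ we use the fact that
$M\otimes M$ preserves the chirality of each quark. Therefore only the direct
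term survives for $W_S$ and $W_P$, and only the exchange term survives for
$W_V$ and $W_A$. The result is
\begin{equation}
\langle\pi^\alpha|O[W;t_1,t_2]|\pi^\alpha\rangle
=-\tfrac12\big[k_+L_0(W\Pi_+)+k_-L_0(W\Pi_-)\big],
\label{master}
\end{equation}
where
\begin{equation}
k_+=\tr t_1\tr t_2+\tr(t_1\tau)\tr(t_2\tau),\qquad
k_-=\begin{cases}\tr t_1\tr t_2-\tr(t_1\tau)\tr(t_2\tau)&(S,P,T),\\
\tr(t_1t_2)-\tr(t_1\tau t_2\tau)&(V,A).\end{cases}
\end{equation}

For $O^{uu}$ we have $(k_+,k_-)=(1,1)$ in the charged pions and $(2,0)$ in the
neutral one. The difference of the two expectation values is thus
$\frac12L_0(\chi W)$. Comparison with Eq.~(\ref{diff}) shows that $L_0=L$ in the
chiral limit for all ten structures. So Eq.~(\ref{master}) contains only the
constants (\ref{def}).

The matrices $E$ and $EF$ reverse both chiralities, and hence $z=L_0(E)=0$. Let
$\hat M_L$ and $\hat M_R$ be the chiral blocks of $M$ traced over spin. They are
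non-negative colour matrices, so
\begin{equation}
b_6-b_3=L_0(F_c\Pi_-)=\frac8{f_\pi^2}\big\langle\tr(\hat M_L\hat M_R)\big\rangle_g\ge0 .
\end{equation}
Together with Eq.~(\ref{cone}) this proves Eq.~(\ref{cone0}).

This list is also complete. For the first four pairs in Eq.~(\ref{rays}) the
matrix $M=\psi\psi^\dagger+\phi\phi^\dagger$ commutes with $\gamma_5$, and
$(1-F)M\otimes M=\omega\omega^\dagger$. These four rows generate the whole region
(\ref{cone0}).

Knowledge of $\Sigma$ adds no restriction. In an ensemble which gives a chosen
point, multiply the matrices by $\varepsilon^{-1/2}$ and their probabilities by
$\varepsilon$. The four constants are unchanged, while the contribution to
$\Sigma$ becomes arbitrarily small. Give the remaining probability to a matrix
$M$ of rank one and definite chirality. For it $(1-F)M\otimes M=0$, and its
trace can be adjusted to give any $\Sigma>0$. Thus positivity of $M$ cannot turn
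Eq.~(\ref{old}) into either an upper or a lower bound.

Equations (\ref{LW}) and (\ref{master}) give the values in Table~\ref{t1}.

\begin{table}[h]
\caption{Expectation values in the chiral limit, with $a=a_6+a_3$ and
$b=b_6+b_3$. For the operators with Gell-Mann matrices use Eq.~(\ref{col}).}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{$\bar u\Gamma u\,\bar u\Gamma u$}
&\multicolumn{2}{c}{$\bar u\Gamma u\,\bar d\Gamma d$}\\
&$\pi^\pm$&$\pi^0$&$\pi^\pm$&$\pi^0$\\ \hline
$S$&$-(a+b)/2$&$-a$&$-(a+b)/2$&$-b$\\
$P$&$(b-a)/2$&$-a$&$(b-a)/2$&$b$\\
$V$&$b_6-b_3$&$0$&$b_3-b_6$&$0$\\
$A$&$b_3-b_6$&$0$&$b_6-b_3$&$0$\\
$T$&$3a_6-a_3$&$2(3a_6-a_3)$&$3a_6-a_3$&$0$
\end{tabular}
\end{ruledtabular}
\end{table}

Denote the entries of any one column by $S,P,V,A,T$. Equation (\ref{cone0})
gives
\begin{equation}
S\le0,\qquad|P|\le|S|,\qquad|V|=|A|\le2|S|,\qquad-2|S|\le T\le6|S| .
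\label{bounds}
\end{equation}
For the charged pions each bound on $P,V,A,T$ is attained on one of the first
three rows of Eq.~(\ref{rays}). The quantities $V$ and $A$ are sums of four
equal terms, and $T$ is a sum of six. Hence no single Dirac component exceeds
the scalar condensate in magnitude.

As a check, Eq.~(\ref{master}) gives $-2(a+b)$ both for $(\bar qq)^2$ and for
$\sum_j(\bar q\gamma_5\tau^jq)^2$. Their difference is the chirally invariant
Nambu--Jona-Lasinio interaction, whose expectation value must vanish
\cite{Birse,DRSF}.

\section{Operators with a pair of heavier quarks}
\label{heavy}

Let $h$ be another flavour, with the matrices $M_h\ge0$ and $N_h$ defined as in
Eq.~(\ref{MN}). The operator $(\bar uXu)(\bar hYh)$ has no exchange
contraction, and the rotation acts on the light quarks only. Equation
(\ref{soft}) gives, for each pion,
\begin{equation}
\langle\pi|(\bar uXu)(\bar hYh)|\pi\rangle
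=-\frac1{f_\pi^2}\big\langle\tr(XM)\,\tr[Y(M_h+N_h)]\big\rangle_g .
\end{equation}
The first trace vanishes in the vector and axial cases. In the other cases
$N_h$ drops out, leaving $-f_\pi^{-2}\langle\Tr[W\,M\otimes M_h]\rangle_g$.

The matrix $M\otimes M_h$ is non-negative. Moreover,
$\Tr[F_D\Pi_+M\otimes M_h]$ is a sum of traces of products of two non-negative
spin matrices. It therefore lies between $0$ and $\Tr[\Pi_+M\otimes M_h]$. With
Eq.~(\ref{W}) we obtain for these mixed condensates
\begin{equation}
S\le0,\qquad|P|\le|S|,\qquad V=A=0,\qquad|T|\le2|S| .
\label{mixed}
\end{equation}

\section{Comparison with factorization and with lattice data}
\label{num}

Factorization amounts to replacing $M$ by its average value $\Sigma/12$. By
Eq.~(\ref{L0}) each constant is then $\Sigma^2/18f_\pi^2$ times the number of
antisymmetric two-quark states in its channel. These numbers are 12, 18, 24 and
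12, so
\begin{equation}
(a_6,a_3,b_6,b_3)=\frac{\Sigma^2}{3f_\pi^2}\,(2,3,4,2).
\label{fact}
\end{equation}
With these values Table~\ref{t1} and Eq.~(\ref{col}) reproduce Eqs.~(47)--(61)
of \cite{DRSF}. For example, the first row becomes
$-(22,20,22,24)\,\Sigma^2/12f_\pi^2$.

The bare lattice matrix elements test Eq.~(\ref{cone}) directly. For the
physical-mass ensemble 48I, Table~III of \cite{Boyle} and Eq.~(\ref{dict}) give,
in lattice units,
\begin{equation}
(a_6,a_3,b_6,b_3,z)=(4.80,\ 7.94,\ 15.41,\ 8.07,\ -0.011)\times10^{-3}.
\end{equation}
All the inequalities hold, as they do on the other five ensembles of that
table.

The $\overline{\rm MS}$ operators involve subtractions which need not respect
positivity, and we have not proved the inequalities for them. We can show,
however, that one-loop evolution to higher scales preserves the inequalities.
Put $d\ell=(\alpha_s/4\pi)\,d\ln\mu$, so that $d{\cal O}/d\ell=-\gamma{\cal O}$.
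The anomalous dimensions are \cite{BMZ}
\begin{equation}
\gamma({\cal O}_3)=4,\qquad
\gamma({\cal O}_2,{\cal O}_2')=\frac43\begin{pmatrix}-7&1\\4&8\end{pmatrix},\qquad
\gamma({\cal O}_1',{\cal O}_1)=\begin{pmatrix}-16&0\\-6&2\end{pmatrix}.
\end{equation}
For $p=(a_6,a_3,b_6,b_3,z)$ this means $dp/d\ell=(R-4)p$, where
\begin{equation}
Rp=\big(8a_3,\ 12a_6+\tfrac{20}3a_3,\ 14b_6+12b_3,\ 6b_6+8b_3,\ 0\big).
\end{equation}
The matrix $R$ maps the cone (\ref{cone}) into its subcone (\ref{cone0}). Hence
$e^{-4\ell}\sum_n(\ell R)^n/n!$ preserves both cones for $\ell\ge0$.

The continuum results in Table~V of \cite{Boyle}, in the $\overline{\rm MS}$
scheme at 3~GeV, are
\begin{equation}
({\cal O}_1,{\cal O}_1',{\cal O}_2,{\cal O}_2',{\cal O}_3)
=(-2.680,\ -10.960,\ -5.143,\ 1.596,\ 0.0166)\times10^{-2}\ {\rm GeV}^4 .
\end{equation}
Their statistical errors are 1--2\%, and they change by up to 7\% with the
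intermediate renormalization scheme. We define all renormalized operators by
applying the Fierz identities in four dimensions first. Then
\begin{equation}
(a_6,a_3,b_6,b_3,z)=(1.77,\ 3.37,\ 6.82,\ 4.14,\ -0.004)\times10^{-2}\ {\rm GeV}^4 .
\label{val}
\end{equation}
This point lies inside the cone (\ref{cone}), but away from the ray
(\ref{fact}). Inserting it in Table~\ref{t1} gives Table~\ref{t2}.

\begin{table}[h]
\caption{Table~\ref{t1} evaluated with Eq.~(\ref{val}), in units of
$10^{-2}$~GeV$^4$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{$\bar u\Gamma u\,\bar u\Gamma u$}
&\multicolumn{2}{c}{$\bar u\Gamma u\,\bar d\Gamma d$}\\
&$\pi^\pm$&$\pi^0$&$\pi^\pm$&$\pi^0$\\ \hline
$S$&$-8.1$&$-5.1$&$-8.1$&$-11.0$\\
$P$&$2.9$&$-5.1$&$2.9$&$11.0$\\
$V=-A$&$2.7$&$0$&$-2.7$&$0$\\
$T$&$2.0$&$3.9$&$2.0$&$0$
\end{tabular}
\end{ruledtabular}
\end{table}

The separate entries have corrections of order $m_\pi^2\ln m_\pi^2$, which we
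have not computed. Their nominal relative size is
$\epsilon\ln(1/\epsilon)\approx6\%$, with $\epsilon=(m_\pi/4\pi f_\pi)^2$. By
Eq.~(\ref{diff}) the differences between the charged and neutral pions have no
such corrections, apart from the tiny term with $z$.

The four large matrix elements found in \cite{Nich} are smaller than those of
\cite{Boyle} by factors between 1.3 and 1.4. The overall scale of
Table~\ref{t2} is therefore less certain than the ratios, on which the two
calculations agree:
\begin{equation}
\begin{array}{c|ccc}
&\ \mbox{factorization}\ &\ \mbox{from \cite{Nich}}\ &\ \mbox{from \cite{Boyle}}\ \\ \hline
\langle(\bar uu)^2\rangle_{\pi^\pm}/\langle(\bar uu)^2\rangle_{\pi^0}&1.10&1.54&1.57\\
\langle\bar uu\,\bar dd\rangle_{\pi^0}/\langle(\bar uu)^2\rangle_{\pi^0}&1.20&2.07&2.13\\
-\langle(\bar u\gamma_5u)^2\rangle_{\pi^\pm}/\langle(\bar uu)^2\rangle_{\pi^\pm}&0.09&0.35&0.36
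\end{array}
\end{equation}
All three ratios are functions of $b/a$, and they depend on the scale.

\section{Summary}

We found the exact region which positivity of the measure and of the
propagator products allows for the five isotensor four-quark matrix elements
of the pion. It is given by Eq.~(\ref{cone}), or equivalently by
Eq.~(\ref{coneO}). The derivation uses neither factorization nor the soft-pion
limit. It constrains the short-range $\pi^-\to\pi^+$ amplitudes of double beta
decay, as well as the differences between the condensates in charged and
neutral pions.

In the chiral limit four of these matrix elements determine all expectation
values of four light quark fields, through Eq.~(\ref{master}). Their allowed
region is Eq.~(\ref{cone0}), and the results of \cite{DRSF} lie on the single
ray (\ref{fact}). For products of colour singlet bilinears, the scalar
condensate cannot be positive and no other Dirac component can exceed it in
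magnitude. The same holds when one of the pairs is made of heavier quarks.

Suppression of the other components by an order of magnitude is not a general
property. In the neutral pion the pseudoscalar and scalar condensates have
exactly equal magnitudes in the chiral limit. In the charged pions the lattice
data give about 0.36 for the ratio of their magnitudes at 3~GeV, instead of
$1/11$.

The inequalities are established for bare and for flowed operators. For the
$\overline{\rm MS}$ operators we showed only that they are stable under one-loop
evolution to higher scales and that the lattice values satisfy them. The
isoscalar expectation values away from the chiral limit are not constrained by
our argument.

\end{document}
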